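\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\OO{\mathcal O}
\def\mm{\mathfrak m}
\def\FF{\mathbb F}

\begin{document}

\title{The nilpotency class of dp-minimal groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} There are dp-minimal, and even $C$-minimal, groups of every virtual nilpotency class. There is also an uncountably categorical dp-minimal group which is not virtually abelian and interprets no infinite field.
\end{abstract}

\maketitle

\begin{definition} An $A$-definable set $X$, possibly of imaginaries, is {\em dp-minimal} if the following holds in the monster model: given $a\in X$ and two infinite sequences mutually indiscernible over $A$, at least one of the sequences remains indiscernible over $Aa$.

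The {\em virtual class} of a group is the least nilpotency class of a subgroup of finite index, definable or not. It is infinite if no such subgroup is nilpotent.
\end{definition}

Most familiar dp-minimal groups are virtually abelian. The first exception, of class $2$, is due to Simonetta \cite{Sim03a}, who answered a question of Macpherson and Steinhorn \cite{MS96} on $C$-minimal groups. He also proved that $C$-minimal valued groups have finite virtual class \cite{Sim03b}. Stonestrom \cite{St23} showed that a dp-minimal group is abelian if it is torsion-free, that its virtual class is at most $2$ if it has a principal bi-f-generic type whose realizations have infinite order, and that its virtual class is finite if it has a distal f-generic type. Finally, Wagner \cite{Wa24} proved that every dp-minimal group has finite virtual class.

These results leave open whether the virtual class is bounded, and in particular whether it is always at most $2$. We know of no earlier example where it exceeds $2$. We shall see that there is no bound, even for connected $C$-minimal groups of prime exponent. We shall also see that a non-abelian dp-minimal group need not involve a field, and that dp-minimal Lie rings need not be virtually metabelian.

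We call a family of sets {\em directed} if any two of its members are disjoint or nested. We use two standard facts. The first says that VC-minimality implies dp-minimality.

\begin{fact}[\cite{DGL11}]\label{vc} Let $X$ be a definable set with a uniformly definable directed family of subsets. If, in the monster model, every definable subset of $X$ is a Boolean combination of members of the family, then $X$ is dp-minimal.
\end{fact}

\begin{fact}[\cite{Ho95}]\label{holly} In an algebraically closed non-trivially valued field, every definable subset of the field is a Boolean combination of points and of open or closed balls.
\end{fact}

Let $K$ be an algebraically closed field of characteristic $p>0$ with a non-trivial valuation $v$, valuation ring $\OO$, maximal ideal $\mm$ and residue field $k$. Fix a non-zero $t\in\mm$, and for $c\ge1$ put
$$R_c=\OO/t^c\OO.$$
We write $\bar x\in k$ for the residue of $x$. The valuation is well defined on the non-zero elements of $R_c$, and we put $v(0)=\infty$. A {\em ball} of $R_c$ is a singleton, or a set of the form
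$$\{x:v(x-a)\ge v(b-a)\}\quad\mbox{or}\quad\{x:v(x-a)>v(b-a)\}$$
with $a\ne b$ in $R_c$. The balls form a uniformly definable directed family. They are quantifier-free definable from the relation
$$C(x;y,z)\iff v(x-y)<v(y-z).$$
Following \cite{MS96}, a group law on $R_c$ gives a {\em $C$-minimal group} if left and right translations preserve $C$ and, in every structure elementarily equivalent to the group with $C$, all definable sets in one variable are quantifier-free definable from $C$.

\begin{remark}\label{balls} Every subset of $R_c$ definable in $K$ is a Boolean combination of balls, and the number of balls needed is bounded in definable families. In particular $R_c$ is dp-minimal, whatever structure it receives from $K$.
\end{remark}
\begin{proof} Let $I=t^c\OO$, and let $X\subseteq\OO$ be a definable union of cosets of $I$. By Fact \ref{holly} it is a Boolean combination of finitely many balls or points of $\OO$. Each of these is either a union of cosets of $I$, or contained in a single coset. Replacing those of the second kind by $\emptyset$ changes $X$ only inside finitely many cosets of $I$. So $X/I$ differs by a finite set from a Boolean combination of balls of $R_c$. The same argument applies in all elementary extensions of $K$. Compactness now gives the bound, and Fact \ref{vc} gives dp-minimality.
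\end{proof}

It remains to find group laws on $R_c$. Over a ring of characteristic $p$ in which $t^2=0$, the polynomial $X+Y+tXY^p$ is the classical example of a non-commutative one-dimensional formal group law (see \cite{Ha78}), and it has class $2$. We regard it as addition twisted by the character $1+tY^p$, in the manner of a brace \cite{Ru07}, and replace this character by a truncated exponential. Put
$$E(T)=\sum_{i<p}\frac{T^i}{i!}\in\FF_p[T].$$
Commutators are left-normed, with $[x,y]=x^{-1}y^{-1}xy$.

\begin{lemma}\label{law} Let $R$ be a commutative ring of characteristic $p$, and $t\in R$ with $t^p=0$. Put
$$\chi(y)=E(ty^p)\quad\mbox{and}\quad x*y=x\,\chi(y)+y.$$
Then $(R,*)$ is a metabelian group with identity $0$, and every ideal of $R$ is a subgroup. For $n\ge2$ we have
\begin{equation}\label{comm}
[x_1,\ldots,x_n]\equiv t^{n-1}\,(x_1x_2^p-x_1^px_2)\,x_3^p\cdots x_n^p\pmod{t^nR}.
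\end{equation}
The $p$-th power of $x$ in the group is $t^{p-1}x^{p^2-p+1}$.
\end{lemma}
\begin{proof} The polynomial $E(S+T)-E(S)E(T)$ has no monomial of total degree less than $p$. Hence $E(a+b)=E(a)E(b)$ for $a,b\in tR$. Moreover $\chi(y)\in1+tR$, so $\chi(y)^p=1$. It follows that
$$(x*y)^p=x^p\chi(y)^p+y^p=x^p+y^p,$$
where the powers are taken in the ring. Therefore
$$\chi(x*y)=E(tx^p+ty^p)=\chi(x)\chi(y).$$
This yields associativity:
$$(x*y)*z=x\,\chi(y)\chi(z)+y\,\chi(z)+z=x\,\chi(y*z)+y*z=x*(y*z).$$
As $\chi(0)=1$, the element $0$ is a two-sided identity, and $-x\,\chi(x)^{-1}$ is a left inverse of $x$. So $(R,*)$ is a group, and ideals are subgroups. The map $\chi$ is a homomorphism to $R^\times$, and on its kernel $*$ agrees with addition. Hence the group is metabelian.

If $\chi(a)=\chi(b)$, then $a^{-1}*b=-a\,\chi(a)^{-1}\chi(b)+b=b-a$. Taking $a=y*x$ and $b=x*y$, we obtain
$$[x,y]=x\,(\chi(y)-1)-y\,(\chi(x)-1).$$
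In particular $[x,y]\in tR$. If $u\in tR$, then $u^p=0$ and $\chi(u)=1$, whence $[u,y]=u\,(\chi(y)-1)$. By induction,
$$[x_1,\ldots,x_n]=\bigl(x_1(\chi(x_2)-1)-x_2(\chi(x_1)-1)\bigr)\prod_{i=3}^n(\chi(x_i)-1).$$
Since $\chi(y)-1\equiv ty^p\pmod{t^2R}$, this proves \eqref{comm}.

Finally, the $p$-th power of $x$ in the group is
$$x\,(1+\chi(x)+\cdots+\chi(x)^{p-1})=x\,(\chi(x)-1)^{p-1}=x\,(tx^p)^{p-1},$$
where the last equality uses $t^p=0$.
\end{proof}

\begin{proposition}\label{main} Let $2\le c\le p$. Then $G=(R_c,*)$ is a connected, dp-minimal and $C$-minimal group, all of whose subgroups of finite index are nilpotent of class exactly $c$. Its exponent is $p$ if $c<p$, and $p^2$ if $c=p$.
\end{proposition}
\begin{proof} Since $c\le p$ we have $t^p=0$ in $R_c$, so Lemma \ref{law} applies. The group law is a polynomial. Hence $G$ is interpretable in $K$, and it is dp-minimal by Remark \ref{balls}.

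We have $x*y-x'*y=(x-x')\chi(y)$, where $\chi(y)$ is a unit. On the other side,
$$x*y-x*y'=(y-y')+x\,(\chi(y)-\chi(y')).$$
Now $\chi(y)-\chi(y')$ is divisible by $ty^p-ty'^p=t(y-y')^p$, so this too is $y-y'$ times a unit. Thus left and right translations are isometries, and preserve $C$. The bound in Remark \ref{balls} is expressed by first-order sentences about $(G,*,C)$, so $G$ is $C$-minimal.

The residue map is a homomorphism from $G$ onto $(k,+)$, with kernel $\mm R_c$. Every ball other than $R_c$ lies in a single fibre of this map. So a definable subset of $G$ either meets only finitely many fibres, or contains all but finitely many of them. A definable subgroup of finite index must be of the second kind. It therefore contains $\mm R_c$ and has cofinite image in the infinite group $k$, so it equals $G$. Hence $G$ is connected.

By \eqref{comm}, all commutators of weight $c+1$ are trivial, and
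\begin{equation}\label{top}
[x_1,\ldots,x_c]=t^{c-1}\,(x_1x_2^p-x_1^px_2)\,x_3^p\cdots x_c^p.
\end{equation}
Let $H$ be any subgroup of finite index in $G$. Its image in $k$ is infinite, so there are $x,y\in H$ whose residues are linearly independent over $\FF_p$. Then $xy^p-x^py$ and $y$ are units, and $[x,y,\ldots,y]$, of weight $c$, is $t^{c-1}$ times a unit. It is thus non-zero, and $H$ has class $c$.

If $c<p$ then $t^{p-1}=0$, so $G$ has exponent $p$. If $c=p$, the units of $R_c$ have non-trivial $p$-th powers in $G$. All $p$-th powers lie in $tR_c$, where $*$ is addition, so the exponent is $p^2$.
\end{proof}

\begin{cor} The virtual classes of the infinite dp-minimal groups are precisely the positive integers. Each of them is attained by a connected $C$-minimal group of prime exponent.
\end{cor}
\begin{proof} The virtual class is finite by \cite{Wa24}. For $c\ge2$ apply Proposition \ref{main} with a prime $p>c$. For $c=1$ take the additive group of $K$.
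\end{proof}

An invariant type of dp-rank $1$ is generically stable or distal \cite[Proposition 9.13]{Si15}, and the study of dp-minimal groups splits into two cases according to the nature of the f-generic types. The class is unbounded in both.

\begin{remark} Let $2\le c\le p$, and consider $G$ and its subgroup $G_+=\mm R_c$ with the structure induced from $K$. Then $G$ has a generically stable f-generic type, $G_+$ has a distal f-generic type, and $G_+$ also has virtual class $c$.
\end{remark}
\begin{proof} Let $B$ be $G$ or $G_+$. It is not a finite union of proper subballs. So by Remark \ref{balls} there is a unique global type in $B$ which avoids all proper subballs. This type is invariant over $t$. It is also invariant under translation by elements of $B$, since translations permute the proper subballs. Hence it is f-generic. For $B=G$ its Morley sequences lift to sequences in $\OO$ with algebraically independent residues; these are totally indiscernible, so the type is generically stable. For $B=G_+$ the valuation strictly decreases along a Morley sequence. The type is then not generically stable, and must be distal.

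Put $m=1+p(c-1)$ and choose $s\in\mm$ with $0<m\,v(s)<v(t)$. The map $sa\mapsto\bar a$ is a homomorphism from the subgroup $sR_c\le G_+$ onto $(k,+)$. So any subgroup of finite index in $G_+$ contains elements $sa$ and $sb$ with $\bar a$ and $\bar b$ linearly independent over $\FF_p$. By \eqref{top}, the commutator $[sa,sb,\ldots,sb]$ of weight $c$ is $t^{c-1}s^m$ times a unit, and is non-zero.
\end{proof}

These examples come from valued fields. In class $2$, neither an infinite chain of balls nor a field is necessary. We use freely the basic theory of groups of finite Morley rank \cite{Po01}.

\begin{proposition}\label{rank2} A connected non-abelian nilpotent group $G$ of Morley rank $2$ and prime exponent $p$, considered as a pure group, is dp-minimal and not virtually abelian.
\end{proposition}
\begin{proof} We may assume that $G$ is the monster model. The centre of $G$ is infinite by nilpotency, and has infinite index by connectedness. Put $N=Z(G)^0$. Then $N$ and $G/N$ are connected of rank $1$. So both are strongly minimal and abelian, and they are vector spaces over $\FF_p$.

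Let $X\subseteq G$ be definable over a finite set $A$, and let $S$ be the finite subspace of $G/N$ spanned by the image of $A$. Take $g\in G$ with $gN\notin S$, and $z\in N$. There is a linear map $f:G/N\to N$ which is trivial on $S$ and sends $gN$ to $z$. As $N$ is central, $x\mapsto x\,f(xN)$ is an endomorphism of $G$. It induces the identity on $N$ and on $G/N$, so it is an automorphism. It fixes $A$ pointwise and sends $g$ to $gz$. Hence $g\in X$ if and only if $gz\in X$.

Thus every coset of $N$ outside $S$ is contained in $X$ or disjoint from it. By strong minimality of $G/N$, one of these two possibilities occurs only finitely often. By strong minimality of $N$, the set $X$ is finite or cofinite in each of the finitely many cosets in $S$. So $X$ is a Boolean combination of points and cosets of $N$. These form a directed family, and $G$ is dp-minimal by Fact \ref{vc}.

An abelian subgroup $H$ of finite index would lie in the definable abelian group $Z(C_G(H))$, which would equal $G$ by connectedness.
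\end{proof}

\begin{cor} There is an uncountably categorical dp-minimal group which is not virtually abelian and interprets no infinite field.
\end{cor}
\begin{proof} For every odd prime $p$, Baudisch \cite{Ba96} has constructed a connected uncountably categorical group of Morley rank $2$, class $2$ and exponent $p$ which interprets no infinite field. Apply Proposition \ref{rank2}.
\end{proof}

In Proposition \ref{main} the prime has to grow with the class, and the groups are metabelian. For Lie rings we can remove both restrictions. The first bracket below imitates the Witt algebra, with a multiple of a Frobenius map in place of the derivation.

\begin{proposition}\label{lie} For every prime $p$ and every power $q>1$ of $p$ there is a dp-minimal Lie ring of characteristic $p$ all of whose subrings of finite index have nilpotency class $q+1$. There is a dp-minimal Lie ring of characteristic $2$ all of whose subrings of finite index have derived length $3$.
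\end{proposition}
\begin{proof} Both Lie rings will be of the form $R_c$ with a polynomial bracket, hence dp-minimal by Remark \ref{balls}. An additive subgroup of finite index in $R_c$ has infinite image in $k$.

On $R_{q+1}$ put $[x,y]=t(xy^q-x^qy)$, which is bi-additive and alternating. For $u\in tR_{q+1}$ we have $tu^q=0$, so $[u,z]=tuz^q$. Hence
$$[x_1,\ldots,x_n]=t^{n-1}(x_1x_2^q-x_1^qx_2)\,x_3^q\cdots x_n^q.$$
For $n=3$ the cyclic sum of these expressions vanishes, which is the Jacobi identity. The bracket is zero for $n=q+2$. For $n=q+1$ it is non-zero whenever the $x_i$ are units and $\bar x_1/\bar x_2\notin\FF_q$. Every subring of finite index contains such elements.

Now let $p=2$, write $e_{ij}(x,y)=x^{2^i}y^{2^j}+x^{2^j}y^{2^i}$, and on $R_{14}$ put
$$[x,y]=t\,e_{23}(x,y)+t^3e_{15}(x,y).$$
This is again bi-additive and alternating. Since $e_{ij}^2=e_{i+1,j+1}$, for $u=[x,y]$ we have
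$$u^2=t^2e_{34}+t^6e_{26},\qquad u^4=t^4e_{45}+t^{12}e_{37},\qquad u^8=t^8e_{56},\qquad u^{32}=0,$$
where the $e_{ij}$ are evaluated at $(x,y)$. Therefore
\begin{align*}
[[x,y],z]&=t(u^4z^8+u^8z^4)+t^3u^2z^{32}\\
&=t^5\bigl(e_{45}z^{2^3}+e_{34}z^{2^5}\bigr)+t^9\bigl(e_{56}z^{2^2}+e_{26}z^{2^5}\bigr)+t^{13}e_{37}z^{2^3}.
\end{align*}
The cyclic sum of $e_{ij}(x,y)z^{2^l}$ is the determinant $\Delta_{ijl}$ with rows $(w^{2^i},w^{2^j},w^{2^l})$ for $w=x,y,z$. In characteristic $2$ it is symmetric in $i,j,l$, and it vanishes if two of the indices coincide. So the cyclic sum of $[[x,y],z]$ is
$$t^5(\Delta_{453}+\Delta_{345})+t^9(\Delta_{562}+\Delta_{265})+t^{13}\Delta_{373}=0,$$
and we have a Lie ring.

Its derived subring lies in $tR_{14}$, and $[ta,tb]=t^{13}e_{23}(a,b)$. As $t^{13}R_{14}$ is abelian, the derived length is at most $3$. Let $L$ be a subring of finite index, and fix a unit $x\in L$. Then $[x,y]=ta$ with $\bar a=(\bar x\bar y(\bar x+\bar y))^4$, and this residue takes infinitely many values as $y$ ranges over $L$. So $[L,L]$ contains $ta$ and $tb$ with $\bar a$ and $\bar b$ distinct and non-zero. Then $e_{23}(a,b)=(ab(a+b))^4$ is a unit, and $[ta,tb]\ne0$.
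\end{proof}

The Lazard correspondence does not apply to these Lie rings, as their class exceeds their characteristic. We do not know whether the virtual class of dp-minimal $p$-groups is bounded for a fixed prime $p$, nor whether every dp-minimal group is virtually metabelian.

\end{document}
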